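\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\RE}{Re}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
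\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Small global dimensions of arbitrary fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many fusion categories, spherical or not, have global dimension at most $1.85$,
and we find all such dimensions whose degree over $\BQ$ is not $4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
All fusion categories in this note are over $\BC$. Let $X$ be the set of their global dimensions, and let
$X_s\subset X$ be the set of global dimensions of the spherical ones. Etingof, Nikshych and Ostrik \cite{ENO}
asked whether $X$ is discrete.

Most of what is known concerns $X_s$. Ostrik \cite[Theorem 1.1.2]{O} proved that a spherical fusion category
$\C\not\simeq\Ve$ has $\dim(\C)>\frac43$. In the appendix to that paper Etingof and Ostrik raised the bound to
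$\frac{5-\sqrt5}2$, the dimension of the Yang--Lee category $YL$. Ostrik suggested that the next point of $X_s$ is
$$\alpha_3\approx 1.84117,\quad\text{the smallest root of }t^3-14t^2+49t-49.$$
This was confirmed by Schopieray \cite{Sch}, who listed the possible elements of $X_s$ below $\sqrt5$.

It was long expected that every fusion category is spherical, but Lin and Zheng \cite{LZ} have now constructed
one with no pivotal structure, see also \cite{LWZ}. So these results do not automatically apply to $X$.
They can be applied to the sphericalization, which has twice the dimension. In this way \cite{Sch} gives
$\dim(\C)\ge 10-4\sqrt5\approx1.056$ for every $\C\not\simeq\Ve$, and it gives finiteness of $X\cap[1,c]$ for
$c<\sqrt5/2\approx1.118$. We extend the range of finiteness past $\alpha_3$.

\begin{theorem}\label{main}
Up to tensor equivalence there are only finitely many fusion categories $\C$ with $\dim(\C)\le1.85$.
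For each of them one of the following holds:

\emph{(i)} $\dim(\C)\in\{1,\ \frac{5-\sqrt5}2,\ \alpha_3\}$;

\emph{(ii)} $\C$ has no spherical structure, $\dim(\C)$ has degree $4$ over $\BQ$, and $\dim(\C)>1.47$.
\end{theorem}

This answers Questions 1.2.1--1.2.3 of \cite{O}, the last two with $X$ in place of $X_s$:

\begin{corollary}
The set $X$ has no limit points in $[1,1.85)$. In particular $\sqrt2$ is not a limit point of $X$, and $\alpha_3$ is an
isolated point of $X$. Moreover $X\cap[1,1.47]=\{1,\frac{5-\sqrt5}2\}$.
\end{corollary}

We start from Schopieray's method. He bounds the Fourier coefficients of the function
$x(\sigma)=\sigma(1/\dim(\C))$ on a Galois group by viewing them as matrix coefficients of the modular representation
of the Drinfeld center. Without a spherical structure these bounds are weaker by a factor $2$ at characters of even conductor,
and they then leave room for infinitely many dimensions in our range. We therefore study $x$ together with a second function
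$h$, built from the second Frobenius--Schur indicators. Theorem \ref{ineq} gives joint inequalities for the Fourier
coefficients of $x$ and $h$. Lemma \ref{small} shows that $h$ is small at the point where $x$ is smallest, if that value of $x$ is small.
Together these two facts bound the conjugates of a quartic dimension. Dimensions of lower degree are handled by integrality.

Some of the ideas are borrowed. Lemma \ref{small} imitates the count of involutions by Brauer and Fowler \cite{BF}.
The sign object of the sphericalization behaves much like the fermion of a spin modular category, and we use the
subgroup $\la\fs,\ft^2\ra\subset\SL_2(\BZ)$ as in that theory, see \cite{BRWZ}. Comparing $\dim(\C)$ with
$\FPdim(\C)$ in order to find a spherical structure is familiar from work on small rank \cite{O3,DPP}.

\subsection{Open questions}
We do not prove that $X$ is discrete, and we do not determine $X\cap[1,1.85]$ completely.

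\begin{question}
Is case (ii) of Theorem \ref{main} empty?
\end{question}

We expect that it is. This would make $\alpha_3$ the third point of $X$.

\begin{question}
Is every fusion category of global dimension less than $2$ spherical?
\end{question}

A new idea seems to be needed here. For the field $\BQ(\sqrt2,\sqrt5)$ the inequalities of Section \ref{finite} stop
giving a contradiction at about $1.856$.

\section{Preliminaries}

\subsection{Global dimension}\label{gl}
Throughout, $\C$ is a fusion category, $\O(\C)$ is its set of simple objects, $D=\dim(\C)$ and $F=\FPdim(\C)$.
The number $D$ is a totally positive algebraic integer, and $D=1$ only for $\C\simeq\Ve$.
For an automorphism $\sigma$ of $\BC$ the Galois twist $\C^\sigma$ has the same Grothendieck ring as $\C$ and has dimension
$\sigma(D)$. It admits a spherical structure if and only if $\C$ does. We use the following results.

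\begin{enumerate}
\item[(G1)] The ratio of any two conjugates of $D$ is a unit \cite[Corollary 1.4]{Ofc}.
\item[(G2)] The ratio $D/F$ is an algebraic integer and $D/F\le1$. If $D=F$, then $\C$ has a spherical structure
\cite[Propositions 8.21--8.23]{ENO}. All conjugates of $F$ are real and $\ge1$ \cite[Section 2.3]{O}.
\item[(G3)] Only finitely many fusion categories have a given global dimension \cite[Theorem 1.1.1]{O}.
\item[(G4)] $X_s\cap[1,1.85]=\{1,\frac{5-\sqrt5}2,\alpha_3\}$. This is part of \cite[Theorem 7.1]{Sch}.
\end{enumerate}

\subsection{The center of the sphericalization}
Let $\tilde\C$ be the sphericalization of $\C$, see \cite[Remark 3.1, Proposition 5.14]{ENO} and \cite[Section 5.1]{O3}.
It is a spherical fusion category with $\dim(\tilde\C)=2D$ and $\FPdim(\tilde\C)=2F$.
Every simple object of $\C$ has two simple lifts to $\tilde\C$. The lifts of $\be$ are $\be$ and an invertible object
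$\eps$ of order $2$ and dimension $-1$. The unit constraints of $\C$ define a half-braiding on $\eps$, so
$\eps$ is an object of the modular category $\Z=\Z(\tilde\C)$, and $c_{\eps,\eps}=\mathrm{id}$.
Write $d_j$ and $\theta_j$ for the dimension and the twist of $j\in\O(\Z)$. Since $\theta_\eps d_\eps$ is the trace
of $c_{\eps,\eps}$, we have $\theta_\eps=-1$.

Let $S$ be the $S$-matrix of $\Z$ divided by $2D$, and let $T=\mathrm{diag}(\theta_j)$. These are symmetric unitary matrices.
They act on the space with orthonormal basis $e_j$, $j\in\O(\Z)$; inner products are linear in the first variable. We have
$S_{\be j}=d_j/2D$. As $\eps\otimes\eps\simeq\be$, we have $S_{\eps j}=\lambda_jS_{\be j}$ with $\lambda_j=\pm1$. Also
\begin{equation}\label{block}
S_{\be\be}=S_{\eps\eps}=-S_{\be\eps}=\frac1{2D}.
\end{equation}

Put
$$\fs=\mat0{-1}10,\quad \ft^b=\mat1b01,\quad \fu^b=\mat10b1=\fs\ft^{-b}\fs^{-1},\quad \fd_a=\mat a00{a^{-1}}.$$
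The assignment $\fs\mapsto S$, $\ft\mapsto T$ is a representation $\rho$ of $\SL_2(\BZ)$. It has cyclotomic entries and factors through
$\SL_2(\BZ/N)$ for some $N$ \cite[Theorems 6.7, 7.1]{NS2}. We regard $\rho$ as a representation of
$\SL_2(\hZ)=\prod_p\SL_2(\BZ_p)$. For $a\in\hZ^\times$ let $\sigma_a$ be the automorphism of $\BQ^{ab}$ raising roots of
unity to the power $a$, and let $R_a=\rho(\fd_a)$. By \cite[Lemma 4.2 and (4-4)]{DLN},
\begin{equation}\label{galois}
R_a\text{ is a signed permutation matrix, and }\ \sigma_a(S)=R_aS.
\end{equation}
We set $A=\rho(\fu^2)=ST^{-2}S^{-1}$. Then \eqref{galois} gives
\begin{equation}\label{galA}
\sigma_a(A)=R_a\rho(\fu^{2a})R_a^{-1}=\rho(\fu^{2/a}).
\end{equation}

\subsection{Two Galois orbits}\label{orbits}
Let $K$ be the field generated by the numbers $S_{\be j}$. It is a real abelian field. Put $G=\Gal(K/\BQ)$ and $k=|G|$.
The field $K$ contains $D$ and all $d_j$. It contains $\dim(Y)$ for $Y\in\tilde\C$, because the object of $\Z$ induced from $Y$ has
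dimension $2D\dim(Y)$. It also contains $F$, because $\Z$ has a simple object of dimension $2D/2F$ \cite[Theorem 2.13]{O3}.

Put $e=e_\be$ and $v=(e_\be-e_\eps)/\sqrt2$. Thus $Te=e$, $T^2v=v$ and $e=(v+Tv)/\sqrt2$.

\begin{lemma}\label{orth}
The vectors $R_ae$ and $R_av$ depend only on $\sigma=\sigma_a|_K$; denote them by $R_\sigma e$ and $R_\sigma v$.
The $k$ vectors $R_\sigma e$ are orthonormal and fixed by $T$. The $k$ vectors $R_\sigma v$ are orthonormal and fixed by $T^2$.
\end{lemma}

\begin{proof}
By \eqref{galois}, $R_ae_j=\pm e_j$ if and only if $\sigma_a$ multiplies the $j$th row of $S$ by the same sign; otherwise
$R_ae_j\perp e_j$. Since $S_{\be\be}$ is totally positive and $S_{\eps j}=\lambda_jS_{\be j}$, for $j=\be$ and for $j=\eps$ this happens
exactly when $\sigma_a$ is trivial on $K$, and then the sign is $+$. Finally $R_aTR_a^{-1}=T^{a^2}$ with $a$ odd,
so $R_a$ preserves the eigenspaces of $T$ with eigenvalues $1$ and $-1$. These are orthogonal and contain $e_\be$ and $e_\eps$ respectively.
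\end{proof}

The second Frobenius--Schur indicator of $Y\in\O(\tilde\C)$ satisfies $\nu_2(Y)\in\{0,\pm1\}$ and
$\nu_2(Y)=\frac1{2D}\sum_j\theta_j^2d_j[j:Y]$, where $[j:Y]$ is the multiplicity of $Y$ in the object of $\tilde\C$ underlying $j$
\cite[Theorem 4.1]{NS1}. Multiply this by $\dim(Y)/2D$ and sum over $Y$. The result is real, so we get
\begin{equation}\label{eta}
\eta:=\frac1{2D}\sum_{Y\in\O(\tilde\C)}\nu_2(Y)\dim(Y)=\sum_jS_{\be j}^2\theta_j^{\pm2}=\la Ae,e\ra .
\end{equation}
In particular $\eta\in K$. Define two real functions on $G$ by
$$x(\sigma)=\sigma(1/D)>0,\qquad h(\sigma)=\sigma(\eta).$$

We regard a character $\psi$ of $G$ as an even character of $\hZ^\times$. Let $f(\psi)$ be its conductor, and put
$$f^*(\psi)=\frac{f(\psi)}{\gcd(f(\psi),4)},\qquad w(\psi)=f^*(\psi)^{-1/2}.$$
For a function $\varphi$ on $G$ let $\hat\varphi(\psi)=\sum_\sigma\overline{\psi(\sigma)}\varphi(\sigma)$, so that
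$k\varphi(\sigma)=\sum_\psi\psi(\sigma)\hat\varphi(\psi)$. For $y=e$ or $y=v$ let
$$y^\psi=k^{-1/2}\sum_{\sigma\in G}\overline{\psi(\sigma)}R_\sigma y.$$
By Lemma \ref{orth} this is a unit vector, and $R_ay^\psi=\psi(a)y^\psi$.

\subsection{Double cosets}
For $m=1,2$ let $U_m=\{\ft^b\mid b\in m\hZ\}$, and let $\Pi_m$ be the orthogonal projection onto the $U_m$-fixed vectors.

\begin{lemma}\label{coset}
Suppose $g,g'\in\SL_2(\hZ)$ have the same lower left entry $c$, which is not a zero divisor, and their corresponding diagonal entries
are congruent modulo $mc\hZ$. Then $U_mgU_m=U_mg'U_m$. The same holds over $\BZ_p$.
\end{lemma}

\begin{proof}
Passing from $g$ to $\ft^bg\ft^{b'}$ keeps $c$ and adds $bc$ and $b'c$ to the diagonal entries. The remaining entry is determined by the determinant.
\end{proof}

\begin{lemma}\label{coef}
We have $\hat x(\psi)=\la Sv^{\bar\psi},v^\psi\ra=2\la Se^{\bar\psi},e^\psi\ra$ and $\hat h(\psi)=\la Ae^{\bar\psi},e^\psi\ra$.
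\end{lemma}

\begin{proof}
By \eqref{block}, $\la Sv,v\ra=2\la Se,e\ra=1/D$. Since $R_b^{-1}SR_a=R_{ab}^{-1}S=\sigma_{ab}^{-1}(S)$, we get
$$\la SR_\sigma v,R_\tau v\ra=2\la SR_\sigma e,R_\tau e\ra=x(\sigma^{-1}\tau^{-1}).$$
By Lemma \ref{coset}, $\fd_b^{-1}\fu^2\fd_a\in U_1\fu^{2ab}U_1$. So \eqref{galA} and \eqref{eta} give
$\la AR_\sigma e,R_\tau e\ra=h(\sigma^{-1}\tau^{-1})$. Now multiply by $\psi(\sigma\tau)/k$ and sum over $\sigma$ and $\tau$.
\end{proof}

\section{Inequalities without a spherical structure}

\subsection{Fourier coefficients}
Let $s=\hat x(1)=\sum_\sigma x(\sigma)$.

\begin{theorem}\label{ineq}
For any fusion category and any character $\psi$ of $G$ the following hold.

\emph{(i)} $|\hat x(\psi)|\le w(\psi)$ and $|\hat h(\psi)|\le w(\psi)$. In particular $s\le1$.

\emph{(ii)} If $f(\psi)$ is even, then $|\hat x(\psi)|+|\hat h(\psi)|\le w(\psi)$.

\emph{(iii)} $\hat h(1)\ge2s-1$.
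\end{theorem}

We need a lemma. The case $m=1$ of its first inequality is due to Schopieray \cite[Lemma 4.1]{Sch}, with a different proof.

\begin{lemma}\label{norm}
Let $y$ be a $U_m$-fixed vector with $R_ay=\psi(a)y$ for all $a$, and let $f=f(\psi)$. Then
$$\|\Pi_mSy\|^2\le\frac{\gcd(f,m^2)}f\|y\|^2,\qquad\text{and if $m=1$ then}\quad\|\Pi_1Ay\|^2\le\frac{\gcd(f,4)}f\|y\|^2.$$
\end{lemma}

\begin{proof}
Let $g=\fs$ in the first case and $g=\fu^2$ in the second. The matrix $n(b)=g^{-1}\ft^bg$ equals
$$\mat10{-b}1\qquad\text{or}\qquad\mat{1+2b}b{-4b}{1-2b}$$
respectively. Let $c(b)$ be its lower left entry. We have
$$\|\Pi_m\rho(g)y\|^2=\int_{m\hZ}\phi(b)\,db,\qquad\phi(b)=\la\rho(n(b))y,y\ra,$$
where $db$ is the Haar probability measure. Zero divisors have measure zero and will be ignored.
If $t\in\hZ^\times$ and $t\equiv1$ modulo $mc(b)\hZ$, then Lemma \ref{coset} gives $n(tb)\in U_mn(b)\fd_tU_m$. Hence
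$\phi(tb)=\psi(t)\phi(b)$.

For a prime $p\mid f$, let $\Omega_p$ be the set of $b\in m\hZ$ such that $p$ is the smallest prime with
$\mathrm{ord}_p(mc(b))<\mathrm{ord}_p(f)$. By the definition of the conductor there is $t\in\BZ_p^\times\subset\hZ^\times$
with $\mathrm{ord}_p(t-1)\ge\mathrm{ord}_p(f)-1$ and $\psi(t)\ne1$. Then $t\Omega_p=\Omega_p$, and
$\phi(tb)=\psi(t)\phi(b)$ on $\Omega_p$. So the integral of $\phi$ over $\Omega_p$ vanishes.

What remains is the set of $b$ with $f\mid mc(b)$. Its measure is $\gcd(f,m^2)/f$ in the first case and $\gcd(f,4)/f$ in the second.
Since $|\phi(b)|\le\|y\|^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
(i) Combine Lemma \ref{coef} with Lemma \ref{norm}, applied to $v^{\bar\psi}$ with $m=2$ and to $e^{\bar\psi}$ with $m=1$.

(ii) Let $2^n$ be the largest power of $2$ dividing $f=f(\psi)$. Then $n\ge2$ and $w(\psi)=2/\sqrt f$.
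Let $\Gamma\subset\SL_2(\BZ_2)$ be the principal congruence subgroup of level $2^n$. It is normal in $\SL_2(\hZ)$, so
the projection $E$ onto the $\Gamma$-fixed vectors commutes with $\rho$.

For $\gamma\in\Gamma$ the lower left entry $t$ of $\fs\gamma$ is a unit with $\psi(t)=1$, and $\fs\gamma\in U_1\fs\fd_tU_1$ by Lemma \ref{coset}.
So $\la S\rho(\gamma)e^{\bar\psi},e^\psi\ra$ does not depend on $\gamma$. Averaging over $\Gamma$ and using Lemma \ref{norm} with $m=1$, we get
\begin{equation}\label{low}
|\hat x(\psi)|=2|\la SEe^{\bar\psi},Ee^\psi\ra|\le w(\psi)\,\|Ee^{\bar\psi}\|\,\|Ee^\psi\|.
\end{equation}
Now choose $t\in\BZ_2^\times\subset\hZ^\times$ with $t\equiv1\pmod{2^{n-1}}$ and $\psi(t)\ne1$. Then $\fu^2\fd_t\in U_1\fu^{2t}U_1$ and
$\fu^{2t}\in\fu^2\Gamma$. Hence $\overline{\psi(t)}\la AEe^{\bar\psi},e^\psi\ra=\la AEe^{\bar\psi},e^\psi\ra$, so this number is zero. By Lemma \ref{norm},
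\begin{equation}\label{high}
|\hat h(\psi)|=|\la A(1-E)e^{\bar\psi},(1-E)e^\psi\ra|\le w(\psi)\,\|(1-E)e^{\bar\psi}\|\,\|(1-E)e^\psi\|.
\end{equation}
Add \eqref{low} and \eqref{high}, and apply the Cauchy--Schwarz inequality.

(iii) Let $y=v^1$ be the vector attached to the trivial character. Then $s=\la Sy,y\ra$. We first show that
\begin{equation}\label{real}
\hat h(1)=\RE\la Ay,y\ra.
\end{equation}
Since $R_aTv=T^{a^2}R_av=TR_av$, we have $e^1=(y+Ty)/\sqrt2$. By \eqref{galois}, the $j$th coordinates of $S^{-1}R_a^{-1}v$ and
$S^{-1}R_a^{-1}Tv$ are $(1-\lambda_j)\sigma_a(S_{\be j})/\sqrt2$ and $(1+\lambda_j)\sigma_a(S_{\be j})/\sqrt2$. So $S^{-1}y$ and $S^{-1}Ty$ have
disjoint supports. As $A=ST^{-2}S^{-1}$, it follows that $\la Ay,Ty\ra=\la ATy,y\ra=0$. Further,
$\ft^{-1}\fu^2\ft=\fu^{-2}\ft^2\fd_{-1}$, so $\la ATy,Ty\ra=\la A^{-1}y,y\ra$. Now \eqref{real} follows from Lemma \ref{coef}.

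The vector $y$ is fixed by $B=\prod_pB_p$, where $B_p\subset\SL_2(\BZ_p)$ consists of the upper triangular matrices with upper right entry in $2\BZ_p$.
For a subset $\Sigma\subset\SL_2(\BZ_p)$ of positive measure let $[\Sigma]$ be the average of $\rho$ over $\Sigma$.
If $\Sigma$ is a subgroup, $[\Sigma]$ is an orthogonal projection. For $g=\fs$ or $g=\fu^2$ we have
$\la\rho(g)y,y\ra=\la\prod_p[B_pgB_p]\,y,y\ra$, and almost all factors equal $1$.

Let $p$ be odd. Both $B_p\fs B_p$ and $B_p\fu^2B_p$ equal the complement of the subgroup $I_p$ of matrices with lower left entry divisible by $p$.
This subgroup has index $p+1$. So in both cases the factor at $p$ is
$$M_p=\frac1p\bigl((p+1)[\SL_2(\BZ_p)]-[I_p]\bigr).$$
It is self-adjoint with eigenvalues in $\{1,-\frac1p,0\}$. Hence $M=\prod_{p>2}M_p$ is self-adjoint with eigenvalues in $[-\frac13,1]$.

Let $p=2$. Consider the subgroups $H_0\supset H_1\supset H_2$ of $\SL_2(\BZ_2)$ defined as follows. The group $H_0$ consists of the matrices congruent to $1$ or $\fs$ modulo $2$.
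The group $H_1$ consists of those congruent to $1$ modulo $2$, and $H_2$ of the elements of $H_1$ with lower left entry divisible by $4$.
Each has index $2$ in the previous one. We claim that
$$H_0\setminus H_1=B_2\fs B_2,\qquad H_1\setminus H_2=B_2\fu^2B_2\cup B_2\fu^{-2}B_2.$$
Indeed, multiplying by a diagonal matrix we can make the lower left entry $1$ in the first case and $2$ in the second.
In the second case the diagonal entries are then both $1$ or both $-1$ modulo $4$. Now apply Lemma \ref{coset} to the matrix or to its negative.

The last two double cosets are inverse to each other. Therefore
$$s=\la(2[H_0]-[H_1])My,y\ra,\qquad\hat h(1)=\la(2[H_1]-[H_2])My,y\ra.$$
The projections $[H_0]\le[H_1]\le[H_2]$ commute with each other and with $M$. So the point $(s,\hat h(1))$ is a convex combination of points
$$(\beta,\beta),\quad(-\beta,\beta),\quad(0,-\beta),\quad(0,0),\qquad-\tfrac13\le\beta\le1.$$
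Each such point $(a,b)$ satisfies $b\ge2a-1$.
\end{proof}

\subsection{The largest conjugate}

\begin{lemma}\label{small}
If $x$ takes its minimum at $\tau\in G$, then $h(\tau)^{2k}\le x(\tau)/x(1)$.
\end{lemma}

\begin{proof}
Let $2r=|\O(\tilde\C)|$. We have $\sum_Y\sigma(\dim(Y))^2=2/x(\sigma)$ for every $\sigma\in G$. So \eqref{eta} and the Cauchy--Schwarz inequality give
$h(\tau)^2\le r\,x(\tau)$. Each $\dim(Y)$ is a nonzero algebraic integer in $K$. Hence by H\"older's inequality
$$2r\le\sum_Y\prod_{\sigma\in G}|\sigma(\dim(Y))|^{2/k}\le2\prod_{\sigma\in G}x(\sigma)^{-1/k}\le2\,x(1)^{-1/k}x(\tau)^{-(k-1)/k}.$$
The two inequalities together give the result.
\end{proof}

\section{The field generated by a small dimension}

From now on we assume that $D\le1.85$, that is,
\begin{equation}\label{heavy}
x(1)\ge\frac{20}{37}>0.5405.
\end{equation}

\subsection{The degree}
We recall some facts about even Dirichlet characters. They follow by looking at the groups $(\BZ/f)^\times$ for small $f$.

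\begin{enumerate}
\item[(C1)] For squarefree $d>1$, the character $\chi_d$ of $\BQ(\sqrt d)$ has $f^*=d$. Its conductor is odd exactly when $d\equiv1\pmod4$.
\item[(C2)] A character has $f^*\ge7$ if its order is divisible by $3$. It has $f^*\ge8$ if its order is $8$, and $f^*\ge11$ if its order is a prime $\ge5$.
\item[(C3)] Let $\psi$ have order $4$ and $\psi^2=\chi_2$. Then $16\mid f(\psi)$. Two such characters have $f^*=4$, and the others have $f^*\ge12$.
\item[(C4)] Let $\psi$ have order $4$ and $\psi^2\ne\chi_2$. Then $\psi^2=\chi_d$ with $d\ge5$. Two such characters have $f^*=5$, and the others have $f^*\ge10$.
\end{enumerate}

\begin{proposition}\label{degree}
We have $K=\BQ(D)$ and $k\le4$, and $K$ belongs to a finite set of fields independent of $\C$. If $k=4$, then $D>1.47$.
\end{proposition}

\begin{proof}
Since $s\le1$, we have $x(\sigma)<\frac12<x(1)$ for $\sigma\ne1$. Hence $K=\BQ(D)$. Also
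$w(\psi)\ge|\hat x(\psi)|\ge2x(1)-s\ge\frac3{37}$ for every $\psi$. This bounds the conductors of all characters of $G$, so there are only finitely many possible $K$.

Let $\Psi$ be a subgroup of the character group of $G$, and let $\Psi^\perp\subset G$ be its annihilator. By Theorem \ref{ineq} (i),
\begin{equation}\label{avg}
x(1)\le\sum_{\sigma\in\Psi^\perp}x(\sigma)=\frac1{|\Psi|}\sum_{\psi\in\Psi}\hat x(\psi)\le\frac1{|\Psi|}\sum_{\psi\in\Psi}w(\psi).
\end{equation}
If $k>4$, we can choose $\Psi$ of order $6$, $8$, $9$ or a prime $p\ge5$. By (C1)--(C4), the right hand side of \eqref{avg} is then bounded as follows:
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
|\Psi|=p:&\frac15\bigl(1+\frac4{\sqrt{11}}\bigr)<0.45,\\
|\Psi|=9:&\frac19\bigl(1+\frac8{\sqrt7}\bigr)<0.45,\\
|\Psi|=6:&\frac16\bigl(1+\frac1{\sqrt2}+\frac4{\sqrt7}\bigr)<0.537,\\
\Psi=\BZ/8:&\frac18\bigl(1+\frac1{\sqrt2}+\frac22+\frac4{\sqrt8}\bigr)<0.516,\\
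\Psi=(\BZ/2)^3:&\frac18\bigl(1+\sum_{d\in\{2,3,5,6,7,10,11\}}\frac1{\sqrt d}\bigr)<0.517,\\
\Psi=\BZ/4\times\BZ/2:&\frac18\bigl(1+\frac1{\sqrt2}+\frac1{\sqrt3}+\frac1{\sqrt5}+\frac22+\frac2{\sqrt{12}}\bigr)<0.539.
\end{array}$$
In the last line we used that the four characters of order $4$ have the same square, and that
$\frac1{\sqrt5}+\frac1{\sqrt{10}}<\frac12+\frac1{\sqrt{12}}$. Each line contradicts \eqref{heavy}.

Let $k=4$. If $G$ is cyclic, then $\sum_\psi w(\psi)\le2+\frac1{\sqrt2}$. Otherwise the three nontrivial characters are $\chi_2,\chi_3,\chi_6$, or
they omit one of $\chi_2,\chi_3$; in both cases the sum is smaller. So \eqref{avg} gives $D\ge4/(2+\frac1{\sqrt2})>1.47$.
\end{proof}

\subsection{Degrees two and three}

\begin{proposition}\label{two}
If $k=2$, then $\C$ has a spherical structure and $D=\frac{5-\sqrt5}2$.
\end{proposition}

\begin{proof}
Denote the nontrivial automorphism of $K$ by a prime, and recall that $F\in K$. Apply (G2) to a Galois twist of $\C$ of dimension $D'$.
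We see that $\delta=D'/F$ is an algebraic integer in $K$ with $0<\delta\le1$. Its conjugate is $\delta'=D/F'$, and $0<\delta'\le D<2$ since $F'\ge1$.
So the integer $(\delta-1)(\delta'-1)$ has absolute value less than $1$, and therefore $\delta=1$.
By (G2) the twist has a spherical structure, hence so does $\C$. Now apply (G4).
\end{proof}

\begin{proposition}\label{three}
If $k=3$, then $D=\alpha_3$.
\end{proposition}

\begin{proof}
Let $x_1>x_2>x_3$ be the values of $x$, so $x_1=1/D$. For $\psi\ne1$, Theorem \ref{ineq} (i) and (C2) give
\begin{equation}\label{cubic}
\tfrac12\bigl((x_1-x_2)^2+(x_2-x_3)^2+(x_1-x_3)^2\bigr)=|\hat x(\psi)|^2\le\tfrac17.
\end{equation}
The left hand side is at least $\frac34(x_1-x_3)^2$. So $x_1-x_3\le2/\sqrt{21}$, and \eqref{heavy} gives $x_1/x_3<5.2$.

Put $p=x_1/x_2>1$ and $q=x_2/x_3>1$. By (G1), the numbers $p$, $q$, $1/pq$ are the conjugates of a unit. So they are the roots of a polynomial
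$t^3-mt^2+nt-1$ with $m,n\in\BZ$. We have $m>3$ by the inequality of arithmetic and geometric means. Also
$$n-m=(1-p)(1-q)\Bigl(1-\frac1{pq}\Bigr)>0,\qquad n=pq+\frac1p+\frac1q<pq+1+\frac1{pq}<7.$$
For $(m,n)=(4,5)$ and $(4,6)$ the discriminant is negative. Hence $(m,n)=(5,6)$, and $p,q$ are approximately $1.555$ and $3.247$ in some order.
If $p>q$, the left hand side of \eqref{cubic} exceeds $0.56\,x_1^2>\frac17$. So $p<q$.

Thus the number $sD=1+\frac1p+\frac1{pq}$ is the same for all categories under consideration. By (G4) one of them has $D=\alpha_3$, and
the minimal polynomial of $\alpha_3$ shows that it has $s=1$. So in general $D=\alpha_3/s$, where $s$ is rational and
$0.995<\alpha_3/1.85\le s\le1$. The norm of $D$ is then the integer $49/s^3$, which lies in $[49,50)$. Hence $s=1$.
\end{proof}

\section{Finiteness}\label{finite}

\subsection{Degree four}

\begin{theorem}\label{four}
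The set $X\cap[1,1.85]$ contains only finitely many numbers of degree $4$.
\end{theorem}

\begin{proof}
Suppose there is a sequence of fusion categories with distinct such dimensions. By Proposition \ref{degree} we may assume that they have the same field $K$.
Only finitely many algebraic integers of $K$ have all conjugates below a given bound in absolute value. So the minimum of $x$ tends to $0$ along the sequence.
The functions $x$ and $h$ are uniformly bounded by Theorem \ref{ineq} (i). After passing to a subsequence, they converge, and the minimum of $x$ is always taken at the same
$\tau\in G$.

For the rest of the proof $x$, $h$ and $s$ denote the limits. They satisfy $x\ge0$, inequality \eqref{heavy} and all inequalities of Theorem \ref{ineq}.
By Lemma \ref{small},
$$x(\tau)=h(\tau)=0.$$
In particular $\tau\ne1$. From $h(\tau)=0$ we get $\hat h(1)\le\sum_{\psi\ne1}|\hat h(\psi)|$. So the three parts of Theorem \ref{ineq} give
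\begin{equation}\label{key}
2s-1+\sum_{f(\psi)\text{ even}}|\hat x(\psi)|\le W:=\sum_{\psi\ne1}w(\psi).
\end{equation}

\emph{Case 1: $G$ is cyclic.} Let $\gamma$ be a generator, let $\psi(\gamma)=i$, and write $x_j=x(\gamma^j)$. Put
$$a=\hat x(\psi^2)=x_0-x_1+x_2-x_3,\qquad b=|\hat x(\psi)|=\sqrt{(x_0-x_2)^2+(x_1-x_3)^2}.$$
By (C3) and (C4), $b\le w(\psi)\le\frac12$. If $\tau=\gamma^2$, then $x_0\le b\le\frac12$, contrary to \eqref{heavy}. So we may choose $\gamma$ with $\tau=\gamma^3$.
Then $x_3=0$ and
$$2x_0=a+(x_0-x_2)+x_1,\qquad s=a+2x_1.$$
If $\psi^2\ne\chi_2$, then (C4) gives
$$2x_0\le a+\sqrt2\,b\le\frac{1+\sqrt2}{\sqrt5}<1.08<\frac{40}{37},$$
a contradiction. If $\psi^2=\chi_2$, then all three nontrivial characters have even conductor, and $W\le1+\frac1{\sqrt2}$. So \eqref{key} gives
$3a+4x_1+2b\le2+\frac1{\sqrt2}$. Since $x_0-x_2\le b\le\frac12$ and $x_1\ge0$, we get
$$6x_0\le3a+3b+3x_1\le\frac52+\frac1{\sqrt2}<3.21<\frac{120}{37},$$
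again a contradiction.

\emph{Case 2: $G$ is not cyclic.} Let $\psi_1,\psi_2$ be the characters with value $-1$ at $\tau$, and let $\psi_3=\psi_1\psi_2$.
The numbers $a_j=\hat x(\psi_j)$ are real. Fourier inversion at $1$ and at $\tau$ gives
$$a_1+a_2=2x(1),\qquad s=2x(1)-a_3.$$
Since $x\ge0$, we have $a_1,a_2\le s$. Hence $a_3\le a_1$ and $a_3\le a_2$, and so $a_3\le w_0:=\min_jw(\psi_j)$.
Also $w(\psi_1)+w(\psi_2)\ge2x(1)\ge\frac{40}{37}$. By (C1) this forces
$\{\psi_1,\psi_2\}=\{\chi_2,\chi_d\}$ with $d\in\{3,5,6,7\}$.

If $d\ne5$, all three conductors are even. The sum on the left of \eqref{key} is then at least $2x(1)+a_3$, so $6x(1)\le1+W+w_0$.
For $d=3$ and $d=6$ we have $K=\BQ(\sqrt2,\sqrt3)$, and the bound is
$$1+\tfrac1{\sqrt2}+\tfrac1{\sqrt3}+\tfrac2{\sqrt6}<3.11.$$
For $d=7$ it is $1+\frac1{\sqrt2}+\frac1{\sqrt7}+\frac2{\sqrt{14}}<2.63$.

If $d=5$, the character $\chi_5$ is missing from the sum in \eqref{key}. That sum is then at least $2x(1)+a_3-\frac1{\sqrt5}$, and we get
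$$6x(1)\le1+W+w_0+\tfrac1{\sqrt5}=1+\tfrac1{\sqrt2}+\tfrac2{\sqrt5}+\tfrac2{\sqrt{10}}<3.235.$$
In every case this contradicts $6x(1)\ge\frac{120}{37}>3.243$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\dim(\C)\le1.85$. By Proposition \ref{degree}, the degree $k$ of $\dim(\C)$ is at most $4$. If $k=1$, then $\dim(\C)$ is an integer, so it equals $1$.
If $k=2$ or $k=3$, then (i) holds by Propositions \ref{two} and \ref{three}. If $k=4$, then (ii) holds by Proposition \ref{degree} and (G4).
By Theorem \ref{four} the set $X\cap[1,1.85]$ is therefore finite. By (G3), each of its elements is the dimension of only finitely many fusion categories. \qed

\end{document}
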